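\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\affA}{\hat A}
\newcommand{\affD}{\hat D}
\newcommand{\affE}{\hat E}
\newcommand{\affL}{\hat\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\affinite}{affine $\boxtimes$ finite}

\title[Quivers with subadditive labelings: a short proof]{Quivers with subadditive labelings:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

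\begin{document}

\begin{abstract}
Galashin and Pylyavskyy sorted the bipartite recurrent quivers that have a subadditive labeling, but no strictly subadditive one, into $19$ items. They also showed that a $T$-system can satisfy linear recurrences only if its quiver has a subadditive labeling. We give short proofs of both theorems. The main step is to view a double binding as a dimension-preserving linear map between two affine Dynkin diagrams, and to recover the map from the vertices of dimension one. Every such map needed for the classification turns out to be restriction of representations between finite subgroups of $SU(2)$. The second theorem follows from the inequality of arithmetic and geometric means.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $Q$ be a \emph{quiver}, that is, a finite directed graph with no loops and no directed $2$-cycles, and let $V$ be its set of vertices. Throughout, $Q$ is connected and \emph{bipartite}: each vertex $v$ has a \emph{parity} $\e_v\in\{0,1\}$, and each arrow joins vertices of opposite parities. \emph{Mutation} at $v$ adds an arrow $u\to w$ for each path $u\to v\to w$, reverses the arrows at $v$, and cancels $2$-cycles. One calls $Q$ \emph{recurrent} if, for either parity, mutating at all vertices of that parity merely reverses the arrows of $Q$.

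The \emph{$T$-system} of a recurrent quiver consists of the rational functions $T_v(t)$ in the variables $\x=(x_v)_{v\in V}$ that are defined for $t\equiv\e_v\pmod 2$ by
\[
T_v(\e_v)=x_v,\qquad T_v(t+1)T_v(t-1)=\prod_{u\to v}T_u(t)+\prod_{v\to w}T_w(t).
\]
The quiver is \emph{Zamolodchikov integrable} if each sequence $T_v$ satisfies a linear recurrence $\sum_{j=0}^{r}J_jT_v(t+2j)=0$ with coefficients $J_j\in\Q(\x)$ independent of $t$ and with $J_0,J_r\ne0$.

Linear recurrences for affine Dynkin diagrams were found in~\cite{ARS,KS}. Pylyavskyy~\cite{P} treated type $\affA\otimes A$ and introduced subadditive labelings of quivers, after Vinberg~\cite{V}. Quivers with a \emph{strictly} subadditive labeling are those with a periodic $T$-system~\cite{GP1}, and their list is due to Stembridge~\cite{S}. The other quivers with a subadditive labeling correspond to \emph{\affinite{} $ADE$ bigraphs}. Galashin and Pylyavskyy~\cite{GP2} classified these, obtaining $15$ infinite families and $4$ exceptional bigraphs, and proved that integrability forces a subadditive labeling. We reprove these two results in full. The results of~\cite{GP2} on domino tilings and solitons are not discussed here.

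In Part~\ref{part:integrable} we show (Theorem~\ref{thm:implies}) that integrable quivers have subadditive labelings. The proof in~\cite{GP2} uses the Laurent phenomenon, an asymptotic lemma from~\cite{ARS}, the main theorem of~\cite{GP1}, and tropical $T$- and $Y$-systems. We use one inequality for a weighted sum of the logarithms of the $T_v(t)$. Weighting by a dominant eigenvector already appears in the tropical part of~\cite{GP2}, and growth rates of $T$-systems are studied in more detail in~\cite{GP3}. Our inequality is in the same spirit.

In Part~\ref{part:classification} we prove the classification (Theorem~\ref{thm:class}). Its core is the list of \emph{double bindings}, the bigraphs made of two affine diagrams. In~\cite{GP2} this list is found by determining the possible finite components from Coxeter numbers, going through the pairs of affine types, and rebuilding each surviving bigraph edge by edge. In Section~\ref{sec:bindings} we regard a double binding as a linear map which is determined by its values on vertices of dimension one. Three short cases remain, according to the type of the larger diagram, and the smaller diagram is identified by a sum of squares. Existence follows in all cases at once from the McKay correspondence. In Section~\ref{sec:classification} the bindings are assembled along a finite Dynkin diagram, which replaces the structural lemmas that~\cite{GP2} takes from~\cite{S}.

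Several ingredients are borrowed. The common eigenvector of Lemma~\ref{lem:eig} goes back to~\cite{S}. The dimension identities for a binding, the arguments for self bindings and for cycles, and the exclusion of $\affE_8$ by parity all have counterparts in~\cite{GP2}. The Cartan matrix of a bigraph and the McKay number come from the sequel~\cite{GP3}, which is the closest later work. We derive this matrix directly, with no prior knowledge of the bindings. Restriction between McKay graphs is classical~\cite{Sl}, as is its computation by walking along the diagram; see, e.g.,~\cite{C}. Besides the Perron--Frobenius theorem, our proofs quote only the three classical results stated in Section~\ref{sec:dynkin}.

\part{Zamolodchikov integrable quivers}\label{part:integrable}

\section{Preliminaries}

\subsection{Bigraphs}
Graphs are undirected and have no loops, but may have multiple edges. Color an arrow of $Q$ \emph{red} if it starts at a vertex of parity $0$ and \emph{blue} otherwise, and forget the directions. This gives the \emph{bigraph} $G=(\Gamma,\Delta)$ of $Q$: a red graph $\Gamma$ and a blue graph $\Delta$ on $V$, such that no two vertices are joined in both, and such that the union is connected and bipartite. The word ``bigraph'' will always mean such a pair. It determines $Q$ up to reversal of all arrows. Replacing $\e$ by $1-\e$ for a fixed $Q$ interchanges the two colors.

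Let $A_\Gamma,A_\Delta$ be the adjacency matrices. Mutation at all vertices of one parity reverses the old arrows and creates $|(A_\Gamma A_\Delta-A_\Delta A_\Gamma)_{uw}|$ new ones between vertices $u,w$ of the other parity. Thus, as noted in~\cite{GP1}, $Q$ is recurrent exactly when $A_\Gamma$ and $A_\Delta$ commute.

We identify vertices with the standard orthonormal basis vectors, so an adjacency matrix sends a vertex to the sum of its neighbors. A vertex $v$ \emph{occurs} in a nonnegative vector $z$ if $\ip vz>0$.

\subsection{Finite and affine Dynkin diagrams}\label{sec:dynkin}

\begin{theorem}[\cite{Sm,V}]\label{thm:smith}
The dominant eigenvalue of a connected graph is less than $2$ if and only if the graph is a finite $ADE$ diagram. It equals $2$ if and only if the graph is an affine $ADE$ diagram.
\end{theorem}

We write $A$ for the adjacency matrix of any affine $ADE$ diagram $X$. The solutions of $Az=2z$ are the multiples of a positive integer vector $\delta_X$ whose smallest entry is $1$. Define the \emph{dimension} of a vector $z\in\Z^X$ and the \emph{McKay number} of $X$ by
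\[
\dim z=\ip{\delta_X}{z},\qquad N(X)=\ip{\delta_X}{\delta_X}.
\]
The bipartite affine diagrams are as follows.
\begin{itemize}
\item $\affA_{2n-1}$, $n\ge1$, is a cycle on $2n$ vertices of dimension $1$ (a double edge if $n=1$). Here $N=2n$.
\item $\affD_{n+2}$, $n\ge2$, is a path $y_1,\dots,y_{n-1}$ of vertices of dimension $2$, with leaves $y_0^\pm$ attached to $y_1$ and leaves $y_n^\pm$ attached to $y_{n-1}$, all four of dimension $1$. Here $N=4n$.
\item $\affE_6,\affE_7,\affE_8$ have $N=24,48,120$. Their dimensions are
\[
\begin{smallmatrix}&&1\\&&2\\1&2&3&2&1\end{smallmatrix}\qquad\quad
\begin{smallmatrix}&&&2\\1&2&3&4&3&2&1\end{smallmatrix}\qquad\quad
\begin{smallmatrix}&&&&&3\\1&2&3&4&5&6&4&2\end{smallmatrix}\;.
\]
\end{itemize}
A vertex of dimension $1$ is \emph{special}. Two distinct special vertices $x,x'$ are \emph{twins} if $Ax=Ax'$. We set $\affD_3:=\affA_3$. The following two facts are visible from the list.
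\begin{enumerate}
\item[(F1)] The automorphisms of $X$ act transitively on its special vertices. A special vertex $x$ is a leaf, with $\ip{x}{A^2x}=1$, if $X$ is a tree. If $X$ is a cycle, then $\ip{x}{A^2x}\ge2$.
\item[(F2)] Twins exist only in $\affD_{k+2}$, $k\ge1$. There each special vertex has a twin, and the automorphisms act transitively on ordered pairs of twins.
\end{enumerate}

\begin{theorem}[{Cartan--Killing; see~\cite[Chapter~4]{Kac}}]\label{thm:cartan}
Let $b$ be an indecomposable square matrix of nonnegative integers with zero diagonal. There is a positive diagonal matrix $D$ making $D(2I-b)$ symmetric and positive definite if and only if $2I-b$ is the Cartan matrix of one of the Dynkin diagrams $A_m,B_m,C_m,D_m,E_6,E_7,E_8,F_4,G_2$.
\end{theorem}

The last result is needed only to construct bigraphs, and plays no role in showing that the list is complete.

\begin{theorem}[McKay~\cite{McKay}]\label{thm:mckay}
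Let $K\subset SU(2)$ be the cyclic group $\mathsf C_{2n}$, the binary dihedral group $\mathsf{BD}_{4n}$ (subscripts denote orders), the binary tetrahedral group $\mathsf{BT}$, or the binary octahedral group $\mathsf{BO}$. The irreducible representations of $K$ are the vertices of $\affA_{2n-1}$, $\affD_{n+2}$, $\affE_6$, or $\affE_7$, respectively, in such a way that $A$ is tensoring with $\mathbb C^2$ and $\dim$ is the usual dimension.
\end{theorem}

\subsection{Subadditive labelings}
A vector $\mu\in\R_{>0}^V$ is a \emph{subadditive labeling} of $G$ if $A_\Gamma\mu\le2\mu$ and $A_\Delta\mu<2\mu$ in every coordinate. It is \emph{strictly subadditive} if both inequalities are strict in every coordinate.

\begin{lemma}\label{lem:eig}
If $A_\Gamma$ and $A_\Delta$ commute, they have a common positive eigenvector $\nu$. Its eigenvalues $\lambda_\Gamma$ and $\lambda_\Delta$ are the dominant eigenvalues of every red and of every blue component, respectively. A subadditive labeling exists if and only if $\lambda_\Gamma\le2$ and $\lambda_\Delta<2$. A strictly subadditive one exists if and only if $\lambda_\Gamma,\lambda_\Delta<2$.
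\end{lemma}
\begin{proof}
Since $G$ is connected, the dominant eigenspace of $A_\Gamma+A_\Delta$ is a line spanned by a positive vector $\nu$. Both matrices commute with their sum, so they preserve this line. On each component, a positive eigenvector is dominant. Pairing the inequalities for a labeling with $\nu$ gives the stated bounds. Conversely, if the bounds hold, then $\nu$ is a labeling of the required kind.
\end{proof}

A bigraph with commuting adjacency matrices is an \emph{admissible $ADE$ bigraph} if all red and blue components are finite $ADE$ diagrams. It is an \emph{\affinite{} $ADE$ bigraph} if the red components are affine and the blue components are finite $ADE$ diagrams. By Theorem~\ref{thm:smith} and Lemma~\ref{lem:eig}, a recurrent quiver has a subadditive labeling exactly when its bigraph is of one of these two kinds, and a strictly subadditive labeling exactly when it is of the first kind.

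\section{Linear recurrences force a subadditive labeling}

\begin{theorem}\label{thm:implies}
Up to interchanging red and blue, the bigraph of a Zamolodchikov integrable quiver is an admissible or an \affinite{} $ADE$ bigraph.
\end{theorem}
\begin{proof}
If not, then either one of $\lambda_\Gamma,\lambda_\Delta$ exceeds $2$, or both equal $2$. In both cases there is $\theta\in(0,1)$ with $\lambda:=\theta\lambda_\Gamma+(1-\theta)\lambda_\Delta\ge2$, and both parities are present in $V$. Put
\[
S(t)=\sum_{v:\ \e_v\equiv t}\nu(v)\log T_v(t),
\]
where the $x_v$ are specialized to algebraically independent positive real numbers with $S(1)>S(0)>0$. This is possible because these inequalities define a nonempty open set. The specialization embeds $\Q(\x)$ in $\R$ and makes all $T_v(t)$ positive. A linearly recurrent sequence grows at most exponentially, so $S(t)\le Ct$ for some $C$ and all $t\ge1$.

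Let $\kappa=\max(\theta,1-\theta)<1$. For positive $P,R$ we have
\[
P+R\ \ge\ \kappa^{-1}\bigl(\theta P+(1-\theta)R\bigr)\ \ge\ \kappa^{-1}P^\theta R^{1-\theta}.
\]
Apply this to the $T$-system relation at $v$, with $P$ the product over the red neighbors and $R$ the product over the blue ones. Take logarithms, multiply by $\nu(v)$, and sum over all $v$ with $\e_v\equiv t+1$. Since $\nu$ is a common eigenvector, the result is
\[
S(t+1)+S(t-1)\ge\lambda S(t)+c,\qquad\text{where } c=\log(1/\kappa)\min_v\nu(v)>0.
\]
As $\lambda\ge2$, induction gives $S(t)>0$ and $S(t+1)-S(t)>ct$ for all $t\ge0$. So $S$ grows at least quadratically, a contradiction.
\end{proof}

\part{Affine $\boxtimes$ finite $ADE$ bigraphs}\label{part:classification}

\section{Self and double bindings}\label{sec:bindings}

In this section, $X$ and $Y$ are bipartite affine $ADE$ diagrams.

\subsection{Binding maps}

\begin{definition}
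A \emph{binding map} from $Y$ to $X$ is a linear map $f:\Z^Y\to\Z^X$ with nonnegative matrix entries such that
\[
Af=fA\qquad\text{and}\qquad\dim f(y)=\dim y\quad\text{for all }y\in Y.
\]
Its \emph{scaling factor} is $d=N(Y)/N(X)$, and its transpose is denoted by $g$. Two binding maps from $Y$ to $X$ are \emph{equivalent} if they differ by automorphisms of $X$ and $Y$.
\end{definition}

Thus $y$ occurs in $g(x)$ exactly when $x$ occurs in $f(y)$. If $y$ is special, then $f(y)$ is a single special vertex, so $y$ has coefficient $0$ or $1$ in each $g(x)$. The \emph{double binding} given by $f$ consists of red copies of $X$ and $Y$, with $\ip{x}{f(y)}$ blue edges between $x$ and $y$.

\begin{lemma}\label{lem:basic}
Let $f$ be a binding map from $Y$ to $X$.
\begin{enumerate}
\item\label{it:dim} We have $f\delta_Y=d\,\delta_X$. Equivalently, $\dim g(x)=d\dim x$ for all $x\in X$.
\item\label{it:parity} The double binding is bipartite. In particular, the vertices occurring in $g(x)$ all have the same parity.
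\item\label{it:iso} If $d=1$, then $f$ is an isomorphism of graphs.
\item\label{it:prop} If $Y$ is $\affE_6$ or $\affE_7$, then $f$ is determined by its values on the special vertices. If $Y=\affD_{n+2}$, $n\ge 2$, then $f$ is determined by $f(y_0^+)$ and $f(y_0^-)$, up to an automorphism of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:dim}) The vector $f\delta_Y$ solves $Az=2z$ and has dimension $N(Y)$.

(\ref{it:parity}) Fix a special vertex $y$, and choose the parities on $X$ and $Y$ so that $y$ and $f(y)$ have opposite ones. Any $y'\in Y$ occurs in some $A^ky$, and then every vertex occurring in $f(y')$ occurs in $A^kf(y)$. Its parity is therefore opposite to that of $y'$.

(\ref{it:iso}) Each vertex $y$ occurs in $gf(y)$, and the two have the same dimension. Hence $gf=I$, and likewise $fg=I$. An orthogonal matrix of nonnegative integers is a permutation matrix, and this one intertwines the adjacency matrices.

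(\ref{it:prop}) If $f$ is known at a vertex $y$ and at all its neighbors but one, then $f(Ay)=Af(y)$ gives the missing value. Starting from the special vertices, this rule reaches all of $\affE_6$ and $\affE_7$. In $\affD_{n+2}$, starting from $y_0^\pm$, it gives $f(y_1),\dots,f(y_{n-1})$ and then the sum $f(y_n^+)+f(y_n^-)$. Both summands are vertices, so they are determined up to interchanging $y_n^+$ and $y_n^-$.
\end{proof}

\subsection{Self bindings}

\begin{proposition}\label{prop:self}
Let $\sigma$ be an involutive automorphism of $X$ which sends each vertex to a non-adjacent vertex of the opposite parity. Then $X=\affA_{4n+1}$ with $n\ge1$, and $\sigma$ is the half-turn.
\end{proposition}
\begin{proof}
An automorphism of a tree, or a reflection of a cycle, fixes a vertex or interchanges two adjacent vertices. So $X$ is a cycle of some length $2k$, and $\sigma$ is the rotation by $k$ steps. The hypotheses say that $k$ is odd and $k\ne1$.
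\end{proof}

The \emph{self binding} $\mathcal S_{4n+1}$ is a red $\affA_{4n+1}$ in which opposite vertices are joined by blue edges.

\subsection{Double bindings}
In the next three propositions, $f$ is a binding map from $Y$ to $X$ with $d\in\{2,3\}$.

\begin{proposition}\label{prop:A}
If $Y$ is a cycle, then $(X,Y)=(\affA_{2n-1},\affA_{2dn-1})$ for some $n\ge1$, and $f$ is unique up to equivalence.
\end{proposition}
\begin{proof}
Denote the vertices of $Y$ by $y_j$ in cyclic order. Each $f(y_j)$ is a special vertex, and $Af(y_j)=f(y_{j-1})+f(y_{j+1})$. Hence $f(y_j)$ is not a leaf, and $X$ is a cycle by (F1). Number its vertices cyclically so that $f(y_0)=x_0$ and $f(y_1)=x_1$. The recursion then gives $f(y_j)=x_j$ for all $j$. The lengths of the cycles are related by $N(Y)=dN(X)$.
\end{proof}

\begin{proposition}\label{prop:D}
If $Y=\affD_{n+2}$ with $n\ge2$, then either $X=\affD_{k+2}$ with $k\ge1$ and $n=dk$, or $X=\affA_{2n-1}$ with $n\ge3$ and $d=2$. In each case $f$ is unique up to equivalence.
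\end{proposition}
\begin{proof}
Suppose that some two twins of $Y$ have distinct images. By (F2) we may assume that they are $y_0^\pm$. Their images are twins, because $Af(y_0^+)=f(y_1)=Af(y_0^-)$. So $X=\affD_{k+2}$ with $k\ge1$, and comparing McKay numbers gives $n=dk$. Uniqueness follows from (F2) and Lemma~\ref{lem:basic}(\ref{it:prop}).

Now suppose that twins always have equal images, and let $x=f(y_0^\pm)$. Then $A^2x=f(Ay_1)$ contains $x$ at least twice, so $X$ is a cycle by (F1). The vector $g(x)$ has dimension $d\le3$ and contains $y_0^++y_0^-$. Any further vertex in it would either have dimension $2$ or be one of $y_n^\pm$, in which case both of $y_n^\pm$ would occur. There is no room for either, so $g(x)=y_0^++y_0^-$. Thus $d=2$ and $N(X)=2n$, that is, $X=\affA_{2n-1}$. Also $n\ge3$, since for $n=2$ all four leaves are twins and would occur in $g(x)$. Uniqueness follows from (F1) and Lemma~\ref{lem:basic}(\ref{it:prop}).

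Since $\affA_{2n-1}$ has no twins for $n\ge3$, no pair $(X,Y)$ arises in both cases.
\end{proof}

\begin{proposition}\label{prop:E}
If $Y$ has type $\affE$, then $(X,Y)$ is $(\affE_6,\affE_7)$, $(\affD_4,\affE_6)$, or $(\affD_6,\affE_7)$. In each case $f$ is unique up to equivalence.
\end{proposition}
\begin{proof}
Let $y$ be a special vertex of $Y$ and let $x=f(y)$. We have $A^2y=y+z$, where $z$ is a vertex of dimension $3$. By Lemma~\ref{lem:basic},
\[
A^2x=x+f(z),\qquad g(x)=y+w,\qquad \dim w=d-1\in\{1,2\},
\]
where $w$ is a sum of vertices distinct from $y$ and of the same parity as $y$. The dimensions of the vertices available for $w$ are
\[
1,1,3\ \text{ in }\affE_6;\qquad 1,2,3,3\ \text{ in }\affE_7;\qquad 3,3,4,5\ \text{ in }\affE_8 .
\]
So $Y\ne\affE_8$. Moreover, $z$ does not occur in $g(x)$, so $x$ does not occur in $f(z)$. Hence $\ip{x}{A^2x}=1$, and $X$ is a tree by (F1).

If $X$ has type $\affE$, then $N(Y)=dN(X)$ forces $(X,Y)=(\affE_6,\affE_7)$ and $d=2$. Otherwise $x$ has a twin $x'$. It occurs in $A^2x-x=f(z)$, so $z$ occurs in $g(x')$, a vector of dimension $d$. Therefore $d=3$ and $g(x')=z$. Now $N(X)$ is $24/3$ or $48/3$, which gives the other two pairs.

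By Lemma~\ref{lem:basic}(\ref{it:prop}), it remains to find the images of the special vertices, up to an automorphism of $X$. The choice of $x$ is immaterial by (F1). For $(\affE_6,\affE_7)$ and $(\affD_4,\affE_6)$, the vector $w$ can only be the sum of the special vertices other than $y$, so all special vertices are sent to $x$. For $(\affD_6,\affE_7)$, it can only be the vertex of dimension $2$. The second special vertex of $Y$ then occurs in neither $g(x)$ nor $g(x')$. So its image is one of the two leaves at the far end of $\affD_6$, and these are interchanged by an automorphism fixing $x$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}\hline
$d$ & $X\ast Y$ & $H\subset K$ & items in~\cite{GP2}\\\hline
$2$ & $\affA_{2n-1}\ast\affD_{n+2}$, $n\ge2$ & $\mathsf C_{2n}\subset\mathsf{BD}_{4n}$ & 3, 4, 11\\
$2$ & $\affA_{2n-1}\ast\affA_{4n-1}$, $n\ge1$ & $\mathsf C_{2n}\subset\mathsf C_{4n}$ & 5, 6, 12\\
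$2$ & $\affD_{n}\ast\affD_{2n-2}$, $n\ge4$ & $\mathsf{BD}_{4(n-2)}\subset\mathsf{BD}_{8(n-2)}$ & 7, 8, 13\\
$2$ & $\affE_6\ast\affE_7$ & $\mathsf{BT}\subset\mathsf{BO}$ & 9, 10, 16\\\hline
$3$ & $\affA_{2n-1}\ast\affA_{6n-1}$, $n\ge1$ & $\mathsf C_{2n}\subset\mathsf C_{6n}$ & 14\\
$3$ & $\affD_{n+1}\ast\affD_{3n-1}$, $n\ge3$ & $\mathsf{BD}_{4(n-1)}\subset\mathsf{BD}_{12(n-1)}$ & 15\\
$3$ & $\affA_3\ast\affD_5$ & $\mathsf C_4\subset\mathsf{BD}_{12}$ & 17\\
$3$ & $\affD_6\ast\affE_7$ & $\mathsf{BD}_{16}\subset\mathsf{BO}$ & 18\\
$3$ & $\affD_4\ast\affE_6$ & $\mathsf{BD}_{8}\subset\mathsf{BT}$ & 19\\\hline
\end{tabular}
\medskip
\caption{Double bindings with scaling factors $2$ and $3$. In the last two rows, $H$ is a Sylow $2$-subgroup of $K$.}\label{table:bindings}
\end{table}

\begin{theorem}\label{thm:bindings}
A binding map from $Y$ to $X$ with scaling factor $2$ or $3$ exists precisely for the pairs in Table~\ref{table:bindings}. For each pair it is equivalent to restriction of representations from $K$ to $H$.
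\end{theorem}
\begin{proof}
The table lists the pairs found in Propositions~\ref{prop:A}--\ref{prop:E}; the case $k=1$ of Proposition~\ref{prop:D} appears as $\affA_3\ast\affD_4$ and $\affA_3\ast\affD_5$. Restriction from $K$ to $H$ preserves dimension and commutes with tensoring by $\mathbb C^2$. By Theorem~\ref{thm:mckay} it is a binding map, and the propositions show that there is no other up to equivalence.
\end{proof}

We write $X\ast Y$ for the resulting double binding. By uniqueness, it is the bigraph that has this name in~\cite{GP2}.

\begin{example}
In $\affD_4\ast\affE_6$, the three special vertices of $\affE_6$ are sent to one leaf $x$ of $\affD_4$. The three vertices of dimension $2$ are then sent to the center $Ax$. The branch vertex is sent to $A^2x-x$, the sum of the other three leaves. So the blue graph consists of three copies of $D_4$.
\end{example}

\section{The classification}\label{sec:classification}

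Let $G$ be an \affinite{} $ADE$ bigraph with red components $X_1,\dots,X_m$, and write $\delta_i=\delta_{X_i}$. Let $f_{ij}:\Z^{X_j}\to\Z^{X_i}$ be the blocks of $A_\Delta$, so that $f_{ji}$ is the transpose of $f_{ij}$. The relation $A_\Gamma A_\Delta=A_\Delta A_\Gamma$ says that $Af_{ij}=f_{ij}A$ for all $i,j$. Hence
\[
f_{ij}\delta_j=b_{ij}\delta_i
\]
for some numbers $b_{ij}$. They are nonnegative integers, as one sees by reading off the coefficient of a special vertex, and $b_{ij}=0$ only if $f_{ij}=0$. For $y\in X_j$ we have $\dim f_{ij}(y)=\ip{f_{ji}\delta_i}{y}=b_{ji}\dim y$. Together with Lemma~\ref{lem:basic}(\ref{it:dim}), this shows that
\begin{equation}\label{eq:block}
\text{if $b_{ji}=1$, then $f_{ij}$ is a binding map with scaling factor $b_{ij}$.}
\end{equation}

\begin{lemma}[cf.~\cite{GP3}]\label{lem:cartan}
Either $2I-b$ is the Cartan matrix of a finite Dynkin diagram, or $b$ is the adjacency matrix of a path with one loop, $b_{11}=1$, at an end.
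\end{lemma}
\begin{proof}
The matrix $b$ is indecomposable since $G$ is connected. Let $D$ be the diagonal matrix with entries $N(X_i)$. Then $D(2I-b)$ has entries $\ip{\delta_i}{(2I-A_\Delta)\delta_j}$, so it is symmetric, and it is positive definite because $\lambda_\Delta<2$. If the diagonal part $L$ of $b$ vanishes, Theorem~\ref{thm:cartan} applies.

If $L\ne0$, consider the indecomposable matrix with zero diagonal
\[
\tilde b=\begin{pmatrix}b-L&L\\L&b-L\end{pmatrix}.
\]
It acts as $b$ on vectors $(u,u)$ and as $b-2L$ on vectors $(u,-u)$. Both $D(2I-b)$ and $D(2I-b+2L)$ are positive definite, so Theorem~\ref{thm:cartan} applies to $\tilde b$. Interchanging the two halves is an automorphism of the resulting Dynkin diagram that moves every node. The diagram must therefore be $A_{2m}$, and $b$ is as claimed.
\end{proof}

For graphs $X$ and $\Lambda$, the \emph{tensor product} $X\otimes\Lambda$ has one red copy of $X$ for each vertex of $\Lambda$, and blue edges between corresponding vertices of adjacent copies. Following~\cite{S,GP2}, we write $X\equiv X$ for two copies joined in this way. In the strings below, each symbol stands for one red component.

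\begin{theorem}[Galashin--Pylyavskyy]\label{thm:class}
Every \affinite{} $ADE$ bigraph is isomorphic to exactly one bigraph in the following list, and every bigraph in the list is an \affinite{} $ADE$ bigraph.
\begin{enumerate}
\item[(a)] $\affL\otimes\Lambda$, for a bipartite affine $ADE$ diagram $\affL$ and a finite $ADE$ diagram $\Lambda$.
\item[(b)] $\mathcal S_{4n+1}\equiv\affA_{4n+1}\equiv\dots\equiv\affA_{4n+1}$, with $n\ge1$ and $m\ge1$ components.
\item[(c)] For $X\ast Y$ from one of the four rows of Table~\ref{table:bindings} with $d=2$:
\begin{itemize}
\item $X\ast Y\equiv\dots\equiv Y$, with $m\ge2$ components;
\item $X\equiv\dots\equiv X\ast Y$, with $m\ge3$ components;
\item $X\equiv X\ast Y\equiv Y$.
\end{itemize}
\item[(d)] $X\ast Y$ from one of the five rows of Table~\ref{table:bindings} with $d=3$.
\end{enumerate}
\end{theorem}

These are the $1+1+4\cdot3+5=19$ items of~\cite{GP2}. Parts (a) and (b) are items 1 and 2 there, and the other item numbers are given in the table.

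\begin{proof}
By Lemma~\ref{lem:cartan}, the diagram of $b$ is a tree with simple edges, except for at most one loop or one multiple edge. Along a simple edge we have $b_{ij}=b_{ji}=1$, so $f_{ij}$ is an isomorphism of graphs by~\eqref{eq:block} and Lemma~\ref{lem:basic}(\ref{it:iso}). Since the simple edges form no cycle, we may relabel the red components so that all these isomorphisms are identity maps.

If there is no loop and no multiple edge, then the diagram has type $ADE$ and we obtain (a).

If there is a loop, then $f_{11}$ is an automorphism of $X_1$ for the same reason. It is an involution because its matrix is symmetric. It sends each vertex to a blue neighbor, which has the opposite parity and is not a red neighbor. Proposition~\ref{prop:self} gives (b).

If there is a multiple edge, we may write $(b_{ij},b_{ji})=(d,1)$ with $d\in\{2,3\}$. By~\eqref{eq:block} and Theorem~\ref{thm:bindings}, the components $X=X_i$ and $Y=X_j$ form a double binding from Table~\ref{table:bindings}. An equivalence between $f_{ij}$ and the restriction map can be applied to all copies of $X$ and of $Y$ at once, so it does not disturb the simple edges. The diagrams $B_m$, $C_m$ and $F_4$ now give (c), and $G_2$ gives (d).

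Conversely, take a bigraph from the list. Every block of $A_\Delta$ intertwines the red adjacency matrices, so $A_\Gamma$ and $A_\Delta$ commute. Parities can be chosen one red component at a time along the tree, using Lemma~\ref{lem:basic}(\ref{it:parity}) at a multiple edge. The matrix $b$ is one of those in Lemma~\ref{lem:cartan}, so its dominant eigenvalue is less than $2$; in the case of a loop it equals that of $\tilde b$. If $(c_i)$ is the corresponding positive eigenvector, then $\sum_ic_i\delta_i$ is a positive eigenvector of $A_\Delta$ with the same eigenvalue. By Theorem~\ref{thm:smith}, the blue components are finite $ADE$ diagrams.

Finally, the diagram of $b$, with each node marked by the type of its red component, is an isomorphism invariant of the bigraph. It is different for any two members of the list.
\end{proof}

Together, Theorems~\ref{thm:implies} and~\ref{thm:class} show that, up to interchanging the colors, the bigraph of a Zamolodchikov integrable quiver is either an admissible $ADE$ bigraph or belongs to one of these $19$ items.

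\end{document}
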